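\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{\mathbf{SL}}
\DeclareMathOperator{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{Generators and Relations for Kac--Moody Groups over $\Z$}
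\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the subgroup of a Kac--Moody group over $\Q$ which preserves the integral lattices in the highest weight modules. We prove that $\Gamma$ is generated by integral root elements in every $2$-spherical type, and that it is not finitely generated in any hyperbolic type of rank two. For simply laced diagrams without triangles, such as $E_{10}$ and $E_{11}$, we prove that $\Gamma$ is Tits's group over $\Z$ and is finitely presented. The proofs take place in the twin building over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ti87}, Tits defines a group $\G(R)$ by generators and relations for every generalized Cartan matrix $A$ and every commutative ring $R$, and characterizes it when $R$ is a field. In \cite{AC}, Allcock and Carbone give finite presentations of $\G(\Z)$ in the simply laced hyperbolic types, including the group $E_{10}(\Z)$ which has a conjectural role in string theory. In \cite{MM}, Marquis and M\"uhlherr prove that $\G(R)$ embeds in the group over the fraction field when $R$ is a valuation ring and $A$ is $2$-spherical, under a mild condition on the residue field. In \cite{ACLM}, Ali, Carbone, Liu, and Murray prove that an element of an inversion subgroup of $\G(\Q)$ which preserves the lattice in a highest weight module is a product of integral root elements.

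These results concern three competing definitions of a Kac--Moody group over $\Z$. Let $A=(a_{ij})_{i,j\in I}$ be symmetrizable and let $\G$ be the simply connected form of Tits's functor. Let $E(\Z)<\G(\Q)$ be generated by the simple root elements $x_{\pm i}(1)$. For a dominant weight $\lambda$, let $V^\lambda_\Z$ be the standard lattice in the irreducible highest weight module $V^\lambda$, and let
\[
\Gamma=\{g\in\G(\Q)\mid gV^\lambda_\Z=V^\lambda_\Z\text{ for all dominant }\lambda\}.
\]
Then we have
\[
\G(\Z)\twoheadrightarrow E(\Z)\subseteq\Gamma .
\]
In finite type the three groups agree. Whether $E(\Z)=\Gamma$ in general is the \emph{integrality problem} studied in \cite{ACLM}. Whether the first map is an isomorphism is the \emph{injectivity problem}, which goes back to Tits; see \cite{MM}. In untwisted affine type these are questions about $K_1$ and $K_2$ of $\Z[t,t^{-1}]$, for which see \cite{Sus,Tul,Bha}. To our knowledge, neither has been answered for any matrix of indefinite type. We will prove the following:

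\medskip
\noindent\textbf{Theorem 1. }{\it If $A$ is $2$-spherical, that is, if $a_{ij}a_{ji}\le3$ for all $i\ne j$, then $\Gamma=E(\Z)$.}

\medskip
\noindent\textbf{Theorem 2. }{\it If the Dynkin diagram of $A$ is simply laced and contains no triangle, then $\G(\Z)\to\Gamma$ is an isomorphism and $\Gamma$ is finitely presented.}

\medskip
\noindent\textbf{Theorem 3. }{\it If $A$ has rank two and $a_{12}a_{21}>4$, then $\Gamma$ is not finitely generated. In particular, $\Gamma\neq E(\Z)$.}

\medskip
So integrality fails in general, while all three definitions agree for $E_n$ for every $n$. Theorems 1 and 3 also hold for the stabilizer of a single lattice; see Remark~\ref{rem:single}. We do not decide integrality in affine rank two or for matrices of higher rank which are not $2$-spherical, and we do not decide injectivity outside the hypothesis of Theorem 2.

Our starting point is \cite{Gor}, where Goroff, following Wortman \cite{Wort}, studies $\SL_3(\Z[t])$ through a building whose links are defined over $\Q$. He places a local cocycle in the star of each vertex of an unbounded sequence, makes these cocycles global, and evaluates them on chains whose boundaries stay near a fixed orbit. Theorem 3 is proved by this scheme, one degree lower, in a product of two trees. The new point is the way the cocycles are made global: an arithmetic height has descending links which are forests. Theorems 1 and 2 come from studying the same kind of links one prime at a time, where they turn out to be highly connected.

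Several other ingredients have a history. Filtrations of twin buildings by codistance appear in \cite{Abr,DM}, and related results over local rings appear in \cite{MM,Cor}. In particular, the first assertion of Proposition~\ref{prop:connected} is essentially contained in \cite{MM}; we include it because one argument gives both assertions. Commuting actions at different primes are familiar from the congruence subgroup problem \cite{PR}. Ultrapowers are used in a similar spirit in \cite{Mor}, the action in Section~\ref{sec:invert} is modeled on the Steinberg pro-groups of \cite{LSV}, and the decomposition in Lemma~\ref{lem:amalgam} is of Dennis--Vaserstein type \cite{Ste}.

\subsection{Outline of Paper}
In Section~\ref{sec:prelim}, we fix notation and state the results that we quote.

In Section~\ref{sec:levels}, we attach a level in the Weyl group to each pair of chambers by reducing mod $p$, and we describe $\Gamma$ by local conditions. In Section~\ref{sec:actions}, we patch these conditions together when $A$ is $2$-spherical.

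In Section~\ref{sec:complex}, we use levels to show that a complex of cosets is $2$-connected. In Section~\ref{sec:congruence}, we present a congruence subgroup of $\SL_4$ as an amalgam. In Section~\ref{sec:invert}, we combine the two to show that inverting a prime creates no new relations.

In Section~\ref{sec:cocycles}, we turn to rank two and construct a sequence of cocycles.

Finally, in Section~\ref{sec:main}, we prove the three theorems.

\section{Preliminaries}\label{sec:prelim}

Our references for buildings and Kac--Moody groups are \cite{AB} and \cite{Mar}.

We write $\alpha_i$ for the simple roots, which we take to be linearly independent, $h_i$ for the coroots, and $\varpi_i$ for the fundamental weights, so that $\alpha_j(h_i)=a_{ij}$. The Weyl group $W$ has generators $s_i$ and length function $\ell$. We call $i$ a left descent of $w$ if $\ell(s_iw)<\ell(w)$, and define right descents similarly. A subset $J\subseteq I$ is spherical if $W_J$ is finite, and then $G_J$ is the simply connected Chevalley group scheme of type $J$. Thus $G_i=\SL_2$.

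Let $F$ be a field. The group $\G(F)$ is generated by the root groups $x_{\pm i}(F)$, and it contains $G_J(F)$ for each spherical $J$. It has a torus $T(F)\cong(F^\times)^I$, with coordinates $\varpi_i$, and Borel subgroups $B^\pm=T(F)U^\pm$ which meet in $T(F)$. The sets $X_\pm=\G(F)/B^\pm$ are the chambers of two buildings. For spherical $J$, the $J$-residue of the chamber $B^\pm$ is a flag variety of $G_J$, and the common stabilizer of these two residues is $T(F)G_J(F)$. For a subring $R\subseteq F$, let $E(R)<\G(F)$ be generated by the $x_{\pm i}(R)$. It contains $T(R)$, and it contains $G_J(R)$ if $R$ is local or $R=\Z$.

The lattice $V^\lambda_\Z$ is generated from a highest weight vector $v_\lambda$ by the divided powers of the Chevalley generators $e_i,f_i$. It is the sum of its weight spaces, and $\G(R)$ acts on $V^\lambda_R=V^\lambda_\Z\otimes R$. The group $U^+$ acts by adding terms of higher weight, and $U^-$ by adding terms of lower weight. It follows that
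\begin{equation}\label{eq:torus}
\text{if $tu\in T(F)U^\pm$ preserves each $V^{\varpi_i}_R$, then $t\in T(R)$.}
\end{equation}

We will quote three theorems.

\begin{enumerate}[(A)]
\item $\G(F)$ is the disjoint union of the cells $B^-wB^+$. Let $J$ be spherical. Each coset $gG_J(F)$ contains an element $g_0\in B^-w_0B^+$ with $w_0$ longest in $w_0W_J$. For any such $g_0$ and any $u\in W_J$, we have $g_0B^+uB^+\subseteq B^-w_0uB^+$. The same holds with left and right exchanged. See \cite[\S5.8 and \S6.3]{AB}.
\item If $A$ is $2$-spherical and $F$ is infinite, then $\G(F)$ is the colimit of the groups $G_J(F)$ with $|J|\le2$. This is the Curtis--Tits theorem of Abramenko and M\"uhlherr \cite{AM}.
\item Let $J$ be spherical and irreducible of rank two, and let $N\ge1$. The elements $x_\beta(N)$, for all roots $\beta$ of $G_J$, generate a subgroup of finite index in $G_J(\Z)$ \cite{Ti76}. Every subgroup of finite index contains a principal congruence subgroup \cite{BMS,Mat}.
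\end{enumerate}

\begin{lemma}\label{lem:transitive}
Let $R$ be $\Z$ or a valuation ring, with fraction field $F$. Then $E(R)$ is transitive on $X_+$ and on $X_-$, and $G_J(R)$ is transitive on the $J$-residue of $B^\pm$.
\end{lemma}
\begin{proof}
$\SL_2(R)$ is transitive on $\mathbb{P}^1(F)$, so $G_i(R)$ is transitive on the $i$-panel of $B^\pm$. Now induct along a gallery.
\end{proof}

We identify a poset with its order complex. Every space is $(-2)$-connected, and a nonempty space is $(-1)$-connected. The join of an $a$-connected space and a $b$-connected space is $(a+b+2)$-connected. We will repeatedly use the \emph{coning principle}: if a poset is built from a subposet by adding a sequence of antichains, and each new element has an $n$-connected link in the previous stage, then the inclusion is an isomorphism on $\pi_j$ for $j\le n$.

\begin{lemma}\label{lem:truncate}
In any building, the poset of residues of rank at most $d$ is $(d-1)$-connected.
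\end{lemma}
\begin{proof}
Add the remaining residues in order of rank. The link of a residue of rank $r>d$ is a building, which is $(r-2)$-connected by the Solomon--Tits theorem. The final poset has a largest element.
\end{proof}

\section{Levels of Pairs of Chambers}\label{sec:levels}

In this section $A$ is arbitrary. Let $\OO$ be one of $\Z_{(p)}$, $\Z_p$, $\Q$, or $\Q_p$, with fraction field $K$ and residue field $k$. Let $\Pi=X_-\times X_+$, formed over $K$. This is a building with Weyl group $W\times W$, and we let $z_*=(B^-,B^+)$. A residue $\rho=\rho_-\times\rho_+$ of $\Pi$ has a type $(J_-,J_+)$ and has rank $|J_-|+|J_+|$.

By Lemma~\ref{lem:transitive}, any chamber of $\Pi$ can be written as $z=(eB^-,e'B^+)$ with $e,e'\in E(\OO)$. Write $h=e^{-1}e'$ as a product of root elements over $\OO$, and reduce each factor to get $\bar h\in\G(k)$. The \emph{level} of $z$ is the element $w\in W$ with $\bar h\in B^-wB^+$.

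To see that this is well-defined, let $\nu=\sum\varpi_i$. Then $w\nu$ is the unique highest weight which occurs in the image of $hv_\nu$ in $V^\nu_k$, and $w\nu$ determines $w$. By \eqref{eq:torus}, this weight does not change if we multiply $h$ on the left by an element of $E(\OO)\cap B^-$ or on the right by an element of $E(\OO)\cap B^+$. The level is clearly $E(\OO)$-invariant.

A panel of $\Pi$ is a copy of $\mathbb{P}^1(K)$, and reduction to $\mathbb{P}^1(k)$ divides it into at least three \emph{classes}. By (A), the level takes two values on a panel. These are $w,s_iw$ for a panel of type $(\{i\},\varnothing)$ and $w,ws_i$ for a panel of type $(\varnothing,\{i\})$. The longer value is taken on exactly one class.

The levels on a residue $\rho$ therefore lie in one double coset of $W_{J_-}$ and $W_{J_+}$. Let $w(\rho)$ be its shortest element, and let $Z(\rho)$ be the set of chambers of $\rho$ with level $w(\rho)$. Every other element of the double coset has a left descent in $J_-$ or a right descent in $J_+$. So each chamber of $\rho$ is joined to $Z(\rho)$ by a gallery in $\rho$ along which the level gets shorter. In particular, if $Z(\rho)$ is gallery connected, then so is the set of chambers in $\rho$ whose level has length less than any given bound.

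\begin{lemma}\label{lem:rank2}
$Z(\rho)$ is connected if $|J_-|,|J_+|\le1$. If $A$ is simply laced, it is connected whenever $\rho$ has rank two.
\end{lemma}
\begin{proof}
This is clear in rank at most one. If $|J_-|=|J_+|=1$, view $\rho$ as an array. A row which meets $Z(\rho)$ does so in all classes but one. As there are at least three classes, any two such rows meet $Z(\rho)$ in a common column.

In the remaining case $\rho$ is a flag variety of $\SL_3$ or $\SL_2\times\SL_2$. By (A), $Z(\rho)$ consists of the flags whose reduction is opposite to a fixed flag over $k$. After a change of basis over $\OO$, this is an orbit of the group of upper unitriangular matrices over $\OO$. That group is generated by its two simple root groups, so the orbit is connected.
\end{proof}

\begin{lemma}\label{lem:Zconnected}
$Z(\Pi)$ is connected. If $A$ is simply laced, then $Z(\rho)$ is connected for every residue $\rho$.
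\end{lemma}
\begin{proof}
Take a gallery in $\rho$ between two chambers of $Z(\rho)$, and let $m$ be the greatest length of a level along it. Suppose that $m>\ell(w(\rho))$. Call a chamber of $\rho$ \emph{high} if its level has length $m$, and \emph{low} if its level is shorter. The following two claims let us replace the gallery by a low one, and the lemma then follows by induction.

First, any two low neighbors of a high chamber $z=(eB^-,e'B^+)$ are joined by a low gallery. If they lie in a common residue with $|J_-|,|J_+|\le1$, use Lemma~\ref{lem:rank2}. Otherwise, say they are reached through distinct right descents $i,j$ of the level $w$ of $z$. Then $J=\{i,j\}$ is spherical and $w$ is longest in $wW_J$. Represent each $u\in W_J$ by $\dot u\in G_J(\Z)$. By (A), the chamber $(eB^-,e'\dot uB^+)$ has level $wu$. Those with $u\ne1$ form a low gallery from the $i$-panel of $z$ to its $j$-panel.

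Second, two adjacent high chambers have low neighbors which are joined by a low gallery. They have the same level. Choose a descent of this level in the type of $\rho$. If $\rho=\Pi$, choose it on the side on which the two chambers agree. Each chamber has a low neighbor across this descent, and these neighbors lie in a common residue to which Lemma~\ref{lem:rank2} applies.
\end{proof}

\begin{lemma}\label{lem:local}
$E(\OO)$ is transitive on $Z(\Pi)$, the set of chambers of level $1$. If $u\in U^\pm$ and $uz_*$ has level $1$, then $u\in E(\OO)$.
\end{lemma}
\begin{proof}
The neighbors of $z_*$ with level $1$ are the chambers $x_{\pm i}(a)z_*$ with $a\in\OO$. So the first claim follows from Lemma~\ref{lem:Zconnected}. For the second, we get $ut\in E(\OO)$ for some $t\in T(K)$, and $t\in T(\OO)$ by \eqref{eq:torus}.
\end{proof}

\begin{proposition}\label{prop:intersection}
$\Gamma=\bigcap_pE(\Z_{(p)})$. If $\lambda$ is nonzero on each component of the Dynkin diagram, then the stabilizer of $V^\lambda_\Z$ in $\G(\Q)$ has the same image in $\GL(V^\lambda)$ as $\Gamma$.
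\end{proposition}
\begin{proof}
The intersection is clearly contained in $\Gamma$. Let $\lambda$ be as in the statement and let $g$ stabilize $V^\lambda_\Z$. Write $g=etu$ with $e\in E(\Z)$, $t\in T(\Q)$, and $u\in U^+$. Then $t$ acts on each weight space by $\pm1$, so it acts on $V^\lambda$ in the same way as the element of $T(\Z)$ given by the signs of its coordinates. If $g\in\Gamma$, then $t\in T(\Z)$ by \eqref{eq:torus}. In either case $u$ preserves $V^\lambda_\Z$, and it remains to show that $u\in E(\Z_{(p)})$ for each $p$.

By Lemma~\ref{lem:local}, we must show that the level $w$ of $uz_*=(uB^-,B^+)$ is $1$. Write $u=e_1b$ with $e_1\in E(\Z)$ and $b\in B^-$. Then $h=e_1^{-1}=bu^{-1}$, and both factors preserve the lattice. As $\bar h\in B^-wB^+$, a representative of $w$ acts on $V^\lambda_k$ as a product of a lower triangular automorphism and an upper triangular one.

Define the depth of a weight $\mu$ to be the height of $\lambda-\mu$. The weights of depth at most $d$ span a finite dimensional subspace, and the corresponding principal block of such a product is invertible. So $w$ permutes these weights for each $d$, and hence preserves depth. Every simple root is a difference of two weights of $V^\lambda$. Thus every $w\alpha_i$ has height $1$, and $w=1$.
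\end{proof}

\section{An Action for Each Set of Primes}\label{sec:actions}

In this section $A$ is $2$-spherical. Let $\Omega=\G(\Q)/E(\Z)$, with base point $\omega_0$. We will factor the action of $\G(\Q)$ on $\Omega$ into commuting actions at the different primes.

\begin{lemma}\label{lem:smooth}
For each $\omega\in\Omega$ and each $J$ with $|J|\le2$, some principal congruence subgroup of $G_J(\Z)$ fixes $\omega$.
\end{lemma}
\begin{proof}
Call $\omega$ smooth if the claim holds for all $J$ with $|J|=1$. A smooth point satisfies the claim for $|J|=2$ as well. This is clear if $G_J$ is a product. Otherwise, note that the $x_j(N)$ with $j\in J$ generate a Zariski dense subgroup of the upper unipotent subgroup of $G_J(\Z)$, which therefore has finite index in it. The same holds for the $x_{-j}(N)$, so (C) applies.

Now let $\omega$ be smooth and $g\in G_i(\Q)$. For any $j$, conjugation by $g$ takes a congruence subgroup of $G_{\{i,j\}}(\Z)$ to a group containing another one. So $g\omega$ is smooth. Since $\omega_0$ is smooth, every point is.
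\end{proof}

\begin{proposition}\label{prop:patch}
$\bigcap_pE(\Z_{(p)})=E(\Z)$.
\end{proposition}
\begin{proof}
Let $\mathbb{A}$ be the finite adeles. By strong approximation, $G_J(\Q)$ is dense in $G_J(\mathbb{A})$. So by Lemma~\ref{lem:smooth}, for $|J|\le2$ the action of $G_J(\Q)$ on $\Omega$ extends uniquely to an action of $G_J(\mathbb{A})$ with open stabilizers: $g\omega=\gamma\omega$ for any $\gamma\in G_J(\Q)$ close enough to $g$. These actions are compatible as $J$ varies, and $G_J(\widehat\Z)$ fixes $\omega_0$.

Let $S$ be a set of primes. Map $G_J(\Q)$ to $G_J(\mathbb{A})$ diagonally at the primes in $S$ and trivially at the others. By (B), the resulting actions combine to give an action $\theta_S$ of $\G(\Q)$ on $\Omega$. If $S$ and $S'$ are disjoint, then $\theta_S$ and $\theta_{S'}$ commute, as we can check this on a pair of generators inside some $G_J(\mathbb{A})$. It follows that $\theta_{S\cup S'}(g)=\theta_S(g)\theta_{S'}(g)$ for all $g$. If $S$ is the set of all primes, then $\theta_S$ is the original action. Finally, $\theta_S(g)$ fixes $\omega_0$ whenever $g$ has an expression as a product of elements $x_{\pm i}(a)$ with each $a$ integral at $S$.

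Let $g\in\bigcap_pE(\Z_{(p)})$. Write $g$ as a product of simple root elements, and let $S$ be the set of primes which divide none of the denominators. Its complement is finite, and
\[
g\omega_0=\Big(\prod_{p\notin S}\theta_{\{p\}}(g)\Big)\theta_S(g)\,\omega_0=\omega_0 .
\]
Thus $g\in E(\Z)$.
\end{proof}

\section{A $2$-connected Complex of Cosets}\label{sec:complex}

In this section and the next two, the diagram of $A$ is simply laced with no triangle. Let $\cS$ be the poset of subsets of $I$ with at most three elements, including $\varnothing$. For $J\in\cS$, the group $G_J$ is a product of copies of $\SL_2$, $\SL_3$, and $\SL_4$. For any commutative ring $R$, let
\[
\Gt(R)=\colim_{J\in\cS}G_J(R).
\]
With $\OO$ as in Section~\ref{sec:levels}, let $\cD(\OO)$ be the poset of cosets $gG_J(\OO)$, where $g\in E(\OO)$ and $J\in\cS$.

\begin{proposition}\label{prop:connected}
$\cD(\OO)$ is simply connected. If $\OO=K$, then it is $2$-connected.
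\end{proposition}

The Borel construction for the action of $E(\OO)$ on $\cD(\OO)$ is the homotopy colimit of the classifying spaces $BG_J(\OO)$. Since $\cS$ is contractible, its fundamental group is $\Gt(\OO)$. So the proposition gives
\begin{equation}\label{eq:consequences}
\Gt(\OO)=E(\OO)\qquad\text{and}\qquad\pi_2\Big(\hocolim_{J\in\cS}BG_J(K)\Big)=0 .
\end{equation}

We first prove two lemmas about links. Let $\cR$ be the poset of residues of $\Pi$ with $J_-,J_+\in\cS$. For $\rho\in\cR$, let $\Lk^-(\rho)$ be the poset of proper subresidues of $\rho$ which meet $Z(\rho)$.

\begin{lemma}\label{lem:fieldlink}
If $\OO=K$ and $\rho\in\cR$ has rank $r$, then $\Lk^-(\rho)$ is $(r-2)$-connected.
\end{lemma}
\begin{proof}
The residue $\rho$ is the set of $K$-points of the flag variety of $G_{J_-}\times G_{J_+}$. Every level $w\neq w(\rho)$ on $\rho$ satisfies $w\nu<w(\rho)\nu$. So $(eB^-,e'B^+)$ lies in $Z(\rho)$ exactly when $e^{-1}e'v_\nu$ has a nonzero component of weight $w(\rho)\nu$. Thus $Z(\rho)$ is Zariski open.

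Fix $z\in Z(\rho)$ and an element $u$ of the Weyl group of $\rho$. A chamber $d$ opposite to $z$ in $\rho$ spans an apartment with $z$. Sending $d$ to the chamber of this apartment at Weyl distance $u$ from $z$ is a morphism onto a Schubert cell. The closure of that cell contains $z$, so the preimage of $Z(\rho)$ is open and nonempty.

As $K$ is infinite, for any $z_1,\dots,z_m\in Z(\rho)$ we can therefore find a chamber $d$, opposite to all of them, such that the $m$ apartments lie in $Z(\rho)$. Build the union of these apartments by adding chambers in order of distance from $d$. As in the Solomon--Tits theorem, each is attached along a nonempty union of codimension one faces, so the union is $(r-2)$-connected. Every finite subcomplex of $\Lk^-(\rho)$ lies in such a union.
\end{proof}

\begin{lemma}\label{lem:locallink}
For any $\OO$, the poset $\Lk^-(\rho)$ is connected if $\rho$ has rank at least two. It is simply connected if $|J_-|=|J_+|=3$, or if $w(\rho)=1$ and $|J_-\cup J_+|\ge4$.
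\end{lemma}
\begin{proof}
Let $Z=Z(\rho)$ and $w=w(\rho)$. By Lemma~\ref{lem:Zconnected}, the intersection of $Z$ with any subresidue of $\rho$ is connected or empty. This gives the first claim. It also shows that every loop in $\Lk^-(\rho)$ is homotopic to a closed gallery in $Z$. A closed gallery which lies in a proper subresidue is null-homotopic.

By symmetry we may assume $|J_-|\ge2$. Let $Y$ be the projection of $Z$ to $\rho_-$. Two galleries in $Z$ with the same endpoints and the same projection, up to repetitions, are homotopic. Indeed, we can join corresponding chambers inside the fibers $Z\cap(\{c\}\times\rho_+)$, and each of the resulting small loops lies in a residue of type $(\{i\},J_+)$, which is proper.

Let $J'$ be the set of $j\in J_+$ such that $ws_j=s_iw$ for some $i\in J_-$. Suppose that $(c,d)\in Z$ and that $c'\in Y$ is $i$-adjacent to $c$. If $(c',d)\notin Z$, then its level is $s_iw$. This lies in $wW_{J_+}$ because $c'\in Y$, so $s_iw=ws_j$ with $j\in J'$ by comparing lengths. Each of $c$ and $c'$ then excludes one class in the $j$-panel of $d$, so some $d'$ in this panel has $(c,d'),(c',d')\in Z$. Hence every gallery in $Y$ lifts, from any starting chamber, to a gallery in $Z$ which stays in a residue of type $(J_-,J')$. The lift of a closed gallery can be closed up inside the same residue without changing its projection.

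If $J'\ne J_+$, this residue is proper and we are done. This covers the case $w=1$ and $|J_-\cup J_+|\ge4$. In the remaining case $J'=J_+$ and $|J_\pm|=3$. Then $W_{J_-}wW_{J_+}=wW_{J_+}$, so $Y=\rho_-$. Closed galleries in the building $\rho_-$ are generated by conjugates of closed galleries in rank two residues, and those lift to proper subresidues of $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
Let $n=2$ if $\OO=K$, and $n=1$ otherwise. By Lemma~\ref{lem:truncate}, $\cR$ is a product of two $2$-connected posets. We pass from $\cR$ to $\cD(\OO)$ by three uses of the coning principle.

Let $\cR_0$ be the set of $\rho\in\cR$ with $w(\rho)=1$. Add the other elements in order of $\ell(w(\rho))$, and for a given length in order of rank. The link of $\rho$ is the join of $\Lk^-(\rho)$ with the poset of larger residues whose type contains a descent of $w(\rho)$, on the appropriate side. Retract the latter by discarding those added indices which are not descents. What remains is the join of the $(2-|J_-|)$-skeleton of the simplex of left descents and the $(2-|J_+|)$-skeleton of the simplex of right descents. Both simplices are nonempty, so this is $(4-r)$-connected, where $r\le6$ is the rank of $\rho$. If $\OO=K$, the link is $4$-connected by Lemma~\ref{lem:fieldlink}. In general $\Lk^-(\rho)$ is $(r-5)$-connected by Lemma~\ref{lem:locallink}, so the link is $1$-connected. Hence $\cR_0$ is $n$-connected.

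Let $\cP\subseteq\cR_0$ be defined by $|J_-\cup J_+|\le3$. Add the other elements of $\cR_0$ in order of rank. Each has rank at least four and has link $\Lk^-(\rho)$, which is $n$-connected by the two lemmas. So $\cP$ is $n$-connected. Enlarging both types to $J=J_-\cup J_+$ deformation retracts $\cP$ onto the poset $\cQ$ of residues of type $(J,J)$, for $J\in\cS$, which meet $Z(\Pi)$.

Let $L_J=T(\OO)G_J(\OO)$. By Lemma~\ref{lem:Zconnected} and the argument of Lemma~\ref{lem:local}, $G_J(\OO)$ is transitive on the chambers of level $1$ in the $(J,J)$-residue of $z_*$. So the stabilizer of this residue in $E(\OO)$ is $L_J$, and $\cQ$ is the poset of cosets $gL_J$. Let $f\colon\cD(\OO)\to\cQ$ be the natural map. Order the disjoint union of the two posets by letting $q<x$ when $q\le f(x)$. The union deformation retracts onto $\cQ$. We build it from $\cD(\OO)$ by adding $\cQ$ in order of rank, and the link of $q=gL_J$ is
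\[
\cQ_{<q}*f^{-1}(\cQ_{\ge q}).
\]
Since $L_{J'}/G_{J'}(\OO)=\prod_{i\notin J'}\OO^\times$, the second factor is the poset of residues of rank at most $3-|J|$ in a product of rank one buildings. It is $(2-|J|)$-connected by Lemma~\ref{lem:truncate}. The first factor is nonempty if $|J|=1$ and connected if $|J|\ge2$. If $|J|=3$ and $\OO=K$, it is simply connected, because (B) implies that $L_J$ is the colimit of the $L_{J'}$ with $J'\subsetneq J$. So each link is $n$-connected, and so is $\cD(\OO)$.
\end{proof}

\section{Congruence Subgroups of Infinite Level}\label{sec:congruence}

Fix a prime $p$ and a subring $R\subseteq\Z_{(p)}$ such that $2$ is invertible in $R[1/p]$. Let $R^*$ be the ultrapower of $R$ along a nonprincipal ultrafilter on $\mathbb{N}$. It is a domain. Taking $p$-adic limits gives a surjection $R^*\to\Z_p$ with kernel
\[
\fa=\bigcap_mp^mR^* .
\]
As $p\fa=\fa$, this is also an ideal of $\Lambda=R^*[1/p]$, with $\Lambda/\fa=\Q_p$. We use three properties.
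\begin{enumerate}[i)]
\item $\fa$ is a $\Z[1/2]$-module.
\item Any finite subset of $\fa$ lies in $c\fa$ for some nonzero $c\in\fa$. To see this, take $c=(p^{m_j})_j$ with $m_j$ tending to infinity slowly enough along the ultrafilter.
\item If $(v_1,\dots,v_n)$ is a unimodular vector over $R^*$ and $n\ge3$, then $(v_j+t_jv_n)_{j<n}$ is unimodular for some $t_j\in R^*$. This holds in the principal ideal domain $R$ and passes to ultrapowers.
\end{enumerate}

For $J\in\cS$, let $C_J$ be the group of matrices in $G_J(R^*)$ which are congruent to $1$ mod $\fa$. Since $G_J(\Z_p)$ and $G_J(\Q_p)$ are generated by elementary matrices,
\[
G_J(R^*)/C_J=G_J(\Z_p)\qquad\text{and}\qquad G_J(\Lambda)/C_J=G_J(\Q_p).
\]
In this section we show that the groups $C_J$ satisfy a Curtis--Tits theorem. We work in $\SL_4$. Let $X_{ij}$ be the group of elementary matrices $x_{ij}(a)$ with $a\in\fa$. Let $S_{12}$, $S_{123}$, and so on, be the congruence subgroups mod $\fa$ in the special linear groups on the indicated coordinates. We write $[g,h]=ghg^{-1}h^{-1}$.

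\begin{lemma}\label{lem:generate}
Each $C_J$ is generated by the $C_j$ with $j\in J$. The group $S_{123}$ is generated by $S_{23}$, $X_{12}$, and $X_{21}$, and
\begin{equation}\label{eq:DV}
S_{123}=X_{13}X_{23}\cdot S_{12}\cdot X_{31}\cdot S_{23}X_{12}X_{13}.
\end{equation}
\end{lemma}
\begin{proof}
Let $n$ be $3$ or $4$, and let $v$ be the first column of a matrix in $\SL_n(R^*)$ which is congruent to $1$. Write $v_1=1+a$. The vector $(v_1,\dots,v_{n-1},av_n)$ is unimodular. By iii), we can apply elements of the $X_{jn}$ to make $(v_1,\dots,v_{n-1})$ unimodular. If $n=3$, then $(v_1,v_2)$ is now the first column of an element of $S_{12}$. This gives \eqref{eq:DV}, as $S_{23}X_{12}X_{13}$ is the stabilizer of the first basis vector.

Choose $c$ as in ii) for $v_1-1,v_2,\dots,v_{n-1}$. Using the $X_{nj}$, change $v_n$ to $c$. Then use the $X_{jn}$ to reach $(1,0,\dots,0,c)$, and $X_{n1}$ to reach $(1,0,\dots,0)$. So the congruence subgroup of $\SL_n$ is generated by the $X_{ij}$ and the congruence subgroup of the lower right $\SL_{n-1}$. By ii), every element of $X_{ik}$ is a commutator of elements of $X_{ij}$ and $X_{jk}$. The remaining claims follow.
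\end{proof}

Let $\cA$ be the group generated by $S_{123}$ and $S_{234}$, amalgamated along $S_{23}$, subject to $[S_{12},S_{34}]=1$. It maps to $\SL_4(R^*)$, and it contains $X_{ij}$ for $\{i,j\}\ne\{1,4\}$. Inside $\cA$, define
\[
X_{14}=[X_{12}X_{13},X_{24}X_{34}]\qquad\text{and}\qquad X_{41}=[X_{21}X_{31},X_{42}X_{43}].
\]

\begin{lemma}\label{lem:radicals}
In $\cA$, the sets $X_{14}X_{24}X_{34}$ and $X_{41}X_{42}X_{43}$ are subgroups normalized by $S_{123}$, and the sets $X_{12}X_{13}X_{14}$ and $X_{21}X_{31}X_{41}$ are subgroups normalized by $S_{234}$. Each maps isomorphically to the matrix group of the same name. Also $[X_{13},X_{24}]=1$.
\end{lemma}
\begin{proof}
Conjugating $[x_{12}(a),x_{34}(b)]=1$ by $x_{23}(c)$ gives
\begin{equation}\label{eq:conj}
[x_{12}(a)x_{13}(-ac),\,x_{24}(cb)x_{34}(b)]=1
\end{equation}
for all $a,b,c\in\fa$. Fix $a,b,c$. For $n\in\{-1,0,1\}$, and with $s$ ranging over $\Z[1/2]$, let
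\[
P_n=\{x_{12}(sa)x_{13}(-nsac)\}\qquad\text{and}\qquad Q_n=\{x_{24}(nscb)x_{34}(sb)\}.
\]
Then $[P_n,Q_n]=1$. Any two of the $P_n$ generate the same abelian group $P$, and any two of the $Q_n$ generate the same abelian group $Q$.

Let $l,m,n$ be the three indices in some order, and let $x\in P_l$ and $y\in Q_m$. Then $[x,y]$ commutes with $P_m$ and $Q_l$. Writing $x=x_nx_m$ with $x_n\in P_n$ and $x_m\in P_m$, we get $[x,y]=[x_n,y]$, which commutes with $Q_n$. In the same way it commutes with $P_n$. Hence $\langle P,Q\rangle$ has class at most two, and its commutator is bimultiplicative. Multiplying the relations \eqref{eq:conj} for $c$ and $-c$ now gives $[x_{13}(2ac),x_{24}(cb)]=1$. By i) and ii), this proves that $[X_{13},X_{24}]=1$.

Let $\beta(a,b)=[x_{12}(a),x_{24}(b)]$ and $\beta'(a,b)=[x_{13}(a),x_{34}(b)]$. Relation \eqref{eq:conj} now says that $\beta(a,cb)=\beta'(ac,b)$. Since $[X_{13},X_{24}]=1$, we can repeat the argument with $2$ and $3$ exchanged to get $\beta'(a,cb)=\beta(ac,b)$. Every element of $\fa$ is a product of two others, so $\beta(a,eb)=\beta(ae,b)$ for all $e\in\fa$.

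Suppose $ab=a'b'$. Write $a=ce$ and $a'=ce'$ as in ii). Then $eb=e'b'$, so $\beta(a,b)=\beta(c,eb)=\beta(a',b')$. We can therefore define
\[
x_{14}(ab)=\beta(a,b)=\beta'(a,b).
\]
The first expression commutes with $X_{13}$ and $X_{34}$, and the second with $X_{12}$ and $X_{24}$. It follows, using ii) again, that $x_{14}$ is additive and has image $X_{14}$.

So $Y=X_{14}X_{24}X_{34}$ is an abelian group which maps isomorphically to its matrix group. It is normalized by $X_{12}$, $X_{13}$, and $S_{23}$. The group $X_{21}$ commutes with $X_{23}$ and $X_{34}$, and hence with $X_{24}$. It conjugates $\beta'(a,b)$ to $[g,x_{34}(b)]$ for some $g\in X_{13}X_{23}$, and this lies in $Y$. By Lemma~\ref{lem:generate}, $S_{123}$ normalizes $Y$. The other three cases follow by applying the automorphisms of $\cA$ given by inverse transpose and by reversing the order of the coordinates.
\end{proof}

\begin{lemma}\label{lem:amalgam}
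If $|J|=3$, then $C_J$ is the colimit of the $C_{J'}$ with $J'\subsetneq J$.
\end{lemma}
\begin{proof}
If $G_J$ is a product, this follows from Lemma~\ref{lem:generate}. Otherwise the colimit is $\cA$, which surjects onto $C_J$ by the same lemma. We show that this map is injective. By Lemma~\ref{lem:radicals}, conjugation on each of the four subgroups there agrees with conjugation of matrices. The subgroup $P=S_{234}X_{12}X_{13}X_{14}$ embeds in $\SL_4(R^*)$, and $U=X_{13}X_{14}X_{23}X_{24}$ is an abelian subgroup of $P$. Let
\[
D=U\cdot S_{12}\cdot X_{31}X_{41}\cdot P .
\]
The group $S_{34}$ normalizes the first three factors and lies in the last, so $S_{34}D=D$. Next,
\[
S_{23}X_{12}X_{13}\cdot X_{41}\subseteq X_{41}X_{42}X_{43}\cdot S_{23}X_{12}X_{13}\subseteq X_{41}P .
\]
Together with \eqref{eq:DV}, this gives
\[
X_{14}X_{24}X_{34}\cdot S_{123}\cdot X_{41}\cdot P=X_{34}D=D .
\]
So $S_{123}D=D$. As $S_{123}$ and $S_{34}$ generate $\cA$, we have $D=\cA$.

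Suppose that $u\,h\,x_{31}(a)x_{41}(b)\,q\in D$ maps to the identity matrix. Applying it to the first basis vector shows that $a=b=0$ and $h\in X_{12}$. So the element lies in $P$, and is trivial.
\end{proof}

\section{Inverting a Prime}\label{sec:invert}

We keep the notation of Section~\ref{sec:congruence}. In this section, we prove the following:

\begin{proposition}\label{prop:invert}
The map $\Gt(R)\to\Gt(R[1/p])$ is injective.
\end{proposition}

Let $C=\colim_{J\in\cS}C_J$, with structure maps $\iota\colon C_J\to C$. By Lemma~\ref{lem:generate}, each of $C_J$, $G_J(R^*)$, and $G_J(\Lambda)$ is generated by its subgroups for the singletons in $J$.

\begin{lemma}\label{lem:action}
The groups $G_J(\Lambda)$ with $J\in\cS$ act compatibly on $C$. The map $\iota\colon C_J\to C$ is $G_J(\Lambda)$-equivariant, and $x\in C_J$ acts as conjugation by $\iota(x)$.
\end{lemma}
\begin{proof}
Let $g\in G_i(\Lambda)$. For $|J|\le2$, conjugation by $g$ maps $C_J$ into $C_{J\cup\{i\}}$. By Lemma~\ref{lem:amalgam}, $C$ is already the colimit of the $C_J$ with $|J|\le2$, so these maps define an endomorphism $c_g$ of $C$. Checking on generators shows that $c_g(\iota(x))=\iota(gxg^{-1})$ whenever $x\in C_J$ and $i\in J\in\cS$.

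Let $|J|\le2$, and suppose that $g_1\cdots g_m=1$ in $G_J(\Lambda)$, with each factor in a rank one subgroup. For every $j\in I$ we have $J\cup\{j\}\in\cS$, so $c_{g_1}\cdots c_{g_m}$ is the identity on $\iota(C_j)$. Hence $G_J(\Lambda)$ acts on $C$.

Now let $|J|=3$, and let $H$ be the colimit of the $G_{J'}(\Lambda)$ with $J'\subsetneq J$. By Lemma~\ref{lem:amalgam}, the $C_{J'}$ generate a copy of $C_J$ in $H$. It is normal, and the quotient is $G_J(\Q_p)$ by (B). So $H=G_J(\Lambda)$, and this group acts as well. The last two claims can be checked on generators.
\end{proof}

\begin{lemma}\label{lem:Cinjects}
The natural map $C\to\Gt(\Lambda)$ is injective.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:action}, the elements $\iota(x)^{-1}x$ with $x\in C_J$ form a normal subgroup of $C\rtimes G_J(\Lambda)$. Let $\cE_J$ be the quotient. We get extensions
\[
1\to C\to\cE_J\to G_J(\Q_p)\to1,
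\]
and the maps between them are the identity on $C$. A homotopy colimit of fibrations, along maps which are equivalences on the fibers, has that same homotopy fiber \cite{Pup}. So there is an exact sequence
\[
\pi_2\Big(\hocolim_{J\in\cS}BG_J(\Q_p)\Big)\to C\to\colim_{J\in\cS}\cE_J .
\]
The first group vanishes by \eqref{eq:consequences}. So the second map is injective, and it factors through $\Gt(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invert}]
Let $g$ be in the kernel, and let $g^*$ be its image in $\Gt(R^*)$. The image of $g$ in $\G(\Q_p)$ is trivial. By \eqref{eq:consequences}, so is its image in $\Gt(\Z_p)$.

The kernel of $\Gt(R^*)\to\Gt(\Z_p)$ is the normal closure of the $C_j$. This is the image of $C$, since $G_i(R^*)$ conjugates $C_j$ into $C_{\{i,j\}}$. So $g^*$ is the image of some $x\in C$. The image of $x$ in $\Gt(\Lambda)$ is trivial because $R[1/p]\subseteq\Lambda$. By Lemma~\ref{lem:Cinjects}, $x=1$ and so $g^*=1$.

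Finally, $G_J(R^*)$ is the ultrapower of $G_J(R)$, so $\Gt(R^*)$ maps to the ultrapower of $\Gt(R)$. This map sends $g^*$ to the constant sequence $g$. Thus $g=1$.
\end{proof}

\section{A Sequence of Cocycles in Rank Two}\label{sec:cocycles}

In this section $I=\{1,2\}$ and $a_{12}a_{21}>4$. The buildings $X_\pm$ over $\Q$ are trees, whose edges are the chambers and whose vertices are the panels. Let $X$ be their product, a contractible square complex. Its squares are the chambers of $\Pi$. Its vertices are the products of two panels $\rho=\rho_-\times\rho_+$, and the link of $\rho$ is the complete bipartite graph on $\rho_-\sqcup\rho_+$.

Call $\rho$ \emph{pure of type $i$} if both panels have type $i$. Each edge of $X$ has exactly one pure endpoint. Each square $z$ has two pure corners $\rho_1(z)$ and $\rho_2(z)$, one of each type.

\subsection{Stars about pure vertices}
Let $\Delta_i(g)$ be the coefficient of $v_{\varpi_i}$ in $gv_{\varpi_i}$. For a square $z=(eB^-,e'B^+)$ with $e,e'\in E(\Z)$, let
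\[
\tau_i(z)=|\Delta_i(e^{-1}e')|\in\Z_{\ge0}.
\]
By \eqref{eq:torus}, this is well-defined and $\Gamma$-invariant. If $g\in B^-wB^+$, over any field, then $\Delta_i(g)\ne0$ exactly when $w\varpi_i=\varpi_i$. Let $\{i,j\}=\{1,2\}$. The function $\Delta_j$ is invariant under $G_i$ on both sides, so $\tau_j$ has a constant value $\tau(\rho)$ on the squares at a pure vertex $\rho$ of type $i$.

\begin{lemma}\label{lem:star}
Let $\rho$ be pure of type $i$ with $\tau(\rho)\ne0$. We can identify $\rho_-$ with the primitive integer rows $\xi$ up to sign, and $\rho_+$ with the primitive integer columns $\eta$ up to sign, so that
\[
\tau_i(\xi,\eta)=|\xi M\eta|
\]
for an integer $2\times2$ matrix $M$ with $|\det M|=\tau(\rho)^{|a_{ji}|}$.
\end{lemma}
\begin{proof}
As $\tau(\rho)\neq0$, we can choose a square at $\rho$ with $h=e^{-1}e'\in U^-tU^+$ for some $t\in T(\Q)$. The vectors $v_{\varpi_i}$ and $f_iv_{\varpi_i}$ span the standard module for $G_i$, and their span is stable under $B^+$. The sum of the other weight spaces is stable under $G_i$ and $B^-$. Let $M$ be the block of $h$ on these two vectors. The squares at $\rho$ are the $(egB^-,e'g'B^+)$ with $g,g'\in G_i(\Z)$, and $\tau_i$ is the absolute value of the upper left entry of $g^{-1}Mg'$. Finally, $\det M=(2\varpi_i-\alpha_i)(t)=\varpi_j(t)^{-a_{ji}}$.
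\end{proof}

The formula for $\det M$ is the generalized minor identity of \cite{FZ}. Let $\rho_*=\rho_2(z_*)$.

\begin{lemma}\label{lem:orbit}
Every pure vertex $\rho$ of type $2$ with $\tau(\rho)=1$ lies in $\Gamma\rho_*$.
\end{lemma}
\begin{proof}
Here $|\det M|=1$, so some square $z=(eB^-,e'B^+)$ at $\rho$ has $\tau_1=\tau_2=1$. Then $z$ has level $1$ over $\Q$, so $z=euz_*$ with $u\in U^-$. It also has level $1$ over every $\Z_{(p)}$. By Lemma~\ref{lem:local}, $u\in\bigcap_pE(\Z_{(p)})=\Gamma$.
\end{proof}

Since $a_{12}a_{21}>4$, we can choose a real number $\kappa$ with
\[
2/|a_{12}|<\kappa<|a_{21}|/2
\]
which is not a ratio of logarithms of integers. Define the \emph{height} of a pure vertex to be $\tau(\rho)^\kappa$ in type $1$ and $\tau(\rho)$ in type $2$. The heights form a discrete set, and the two pure corners of a square never share a height greater than $1$.

The \emph{descending link} of a pure vertex $\rho$ is the graph on all of $\rho_-\sqcup\rho_+$ whose edges are the squares at $\rho$ with a lower second pure corner. These edges satisfy $\tau_1<\tau(\rho)^\kappa$ in type $1$ and $\tau_2<\tau(\rho)^{1/\kappa}$ in type $2$. By Lemma~\ref{lem:star} and the choice of $\kappa$, there is an $H_0>1$ such that at each pure vertex of height at least $H_0$, every descending edge satisfies
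\begin{equation}\label{eq:small}
|\xi M\eta|\le\tfrac14|\det M|^{1/2}.
\end{equation}

\begin{lemma}\label{lem:forest}
If $\rho$ has height at least $H_0$, then its descending link is a forest. If two rows $\xi,\xi'$ form a basis of $\Z^2$ and lie in the same component, then they have a common neighbor.
\end{lemma}
\begin{proof}
Place each column $\eta$ at itself in $\mathbb{R}^2$. Place each row $\xi$ at the rotation of $|\det M|^{-1/2}(\xi M)^T$ through a right angle. Two distinct rows, or two distinct columns, then have determinant at least $1$ in absolute value. By \eqref{eq:small}, adjacent vertices have determinant at most $1/4$ in absolute value. If $u,v,w$ are consecutive vertices on a path without backtracking, the identity $\det(u,w)v=\det(v,w)u+\det(u,v)w$ gives
\[
\|v\|\le\tfrac14(\|u\|+\|w\|)
\]
for every norm on $\mathbb{R}^2$. This fails at a longest vector of any cycle, so there are no cycles.

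For the second claim, use the sup norm in the basis given by $\xi$ and $\xi'$. The inequality shows that every interior vertex of the path between them has norm at most $1/2$. Every row has norm at least $1$, so the path has length two.
\end{proof}

\subsection{A sequence of vertices}
At $\rho_*$ the matrix $M$ is the identity. So for each $N\ge2$, there is a square $z_N$ at $\rho_*$ with $\tau_2(z_N)=N^2$. Let $y_N=\rho_1(z_N)$. It has height $N^{2\kappa}$, and we only consider those $N$ for which this is at least $H_0$.

\begin{lemma}\label{lem:twosquares}
There is a square $z_N'$ at $y_N$ with $\rho_2(z_N')\in\Gamma\rho_*$, such that $z_N$ and $z_N'$ lie in different components of the descending link of $y_N$.
\end{lemma}
\begin{proof}
Let $m=N^{|a_{21}|}$. At $y_N$ we have $|\det M|=m^2$ and $\tau_1(z_N)=1$. After integral changes of basis, we may assume that $M=\operatorname{diag}(1,m^2)$ and that $z_N$ is given by $\xi=(1,0)$ and $\eta=(1,0)^T$. Let $z_N'$ be given by
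\[
\xi'=(1+m,1)\qquad\text{and}\qquad\eta'=(1-m,1)^T .
\]
Then $\xi'M\eta'=1$. So both squares are descending edges, and $\rho_2(z_N')\in\Gamma\rho_*$ by Lemma~\ref{lem:orbit}.

If they lie in one component, then $\xi$ and $\xi'$ have a common neighbor $(x,y)^T$ by Lemma~\ref{lem:forest}. By \eqref{eq:small},
\[
|x|\le m/4\qquad\text{and}\qquad|(1+m)x+m^2y|\le m/4 .
\]
These give $m^2|y|\le m(m+2)/4<m^2$. So $y=0$ and $x=\pm1$, which contradicts the second inequality.
\end{proof}

\subsection{Global cocycles}

\begin{proposition}\label{prop:cocycles}
For each such $N$, there is an integral $1$-cocycle $\Phi_N$ on $X$ such that
\begin{enumerate}[i)]
\item $\Phi_N$ vanishes on every edge whose pure endpoint is lower than $y_N$, and
\item $\Phi_N$ is nonzero on some path between two points of $\Gamma\rho_*$.
\end{enumerate}
\end{proposition}
\begin{proof}
A $1$-cochain on $X$ amounts to a function $\varphi_\rho\colon\rho_-\sqcup\rho_+\to\Z$ for each pure vertex $\rho$, which gives its values on the edges leaving $\rho$. It is a cocycle when every square $z=(c,d)$ satisfies
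\begin{equation}\label{eq:cocycle}
\varphi_{\rho_1(z)}(c)-\varphi_{\rho_1(z)}(d)+\varphi_{\rho_2(z)}(c)-\varphi_{\rho_2(z)}(d)=0 .
\end{equation}

Let $\varphi_{y_N}$ be the characteristic function of the component of $z_N'$ in the descending link of $y_N$. Let $\varphi_\rho=0$ for every other pure vertex which is no higher than $y_N$. Then \eqref{eq:cocycle} holds on each square with neither pure corner higher than $y_N$.

We define the remaining $\varphi_\rho$ in order of height. Each remaining square is a descending edge at exactly one of its pure corners $\rho$, and there \eqref{eq:cocycle} prescribes the difference between the values of $\varphi_\rho$ at the two ends of that edge. By Lemma~\ref{lem:forest}, these edges form a forest, so a function $\varphi_\rho$ with the prescribed differences exists. This gives a cocycle satisfying i).

Go from $\rho_*$ to $y_N$ along two sides of $z_N$, and then on to $\rho_2(z_N')$ along two sides of $z_N'$. By Lemma~\ref{lem:twosquares}, this path ends in $\Gamma\rho_*$ and $\Phi_N$ takes the value $1$ on it.
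\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem 1]
Combine Propositions~\ref{prop:intersection} and~\ref{prop:patch}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Invert the primes one at a time, starting with $2$. Proposition~\ref{prop:invert} applies to each map in the sequence
\[
\Gt(\Z)\to\Gt(\Z[1/2])\to\Gt(\Z[1/6])\to\Gt(\Z[1/30])\to\cdots .
\]
The colimit is $\Gt(\Q)$, which is $\G(\Q)$ by \eqref{eq:consequences}. So $\Gt(\Z)\to\G(\Q)$ is injective. Its image is $E(\Z)$, which is $\Gamma$ by Theorem 1. Thus $\Gamma$ is the colimit of a finite diagram of finitely presented groups, and is finitely presented.

For $n\ge3$, the group $\SL_n(\Z)$ is presented by the Steinberg relations together with $(x_{12}(1)x_{21}(-1)x_{12}(1))^4=1$. For $n=2$, the braid relation replaces the Steinberg relations; see \cite[\S10]{Mil}. All of these relations hold in Tits's group. So the isomorphism $\Gt(\Z)\to\Gamma$ factors through a homomorphism $\Gt(\Z)\to\G(\Z)$. This is onto because the $x_{\pm i}(1)$ generate $\G(\Z)$. Hence $\G(\Z)\to\Gamma$ is an isomorphism.
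\end{proof}

\begin{proof}[Proof of Theorem 3]
Suppose that $\Gamma$ is finitely generated. For each generator $\gamma$, choose an edge path in $X$ from $\rho_*$ to $\gamma\rho_*$. Let $X_0$ be the union of the $\Gamma$-translates of these paths. Then $X_0$ is connected, it contains $\Gamma\rho_*$, and its pure vertices have bounded height. So $\Phi_N$ vanishes on $X_0$ when $N$ is large. As $X$ is simply connected, $\Phi_N$ then vanishes on every path between two points of $\Gamma\rho_*$. This contradicts Proposition~\ref{prop:cocycles}.
\end{proof}

\begin{remark}\label{rem:single}
Let $\lambda$ be nonzero on each component of the diagram, and let $\Gamma^\lambda$ be the stabilizer of $V^\lambda_\Z$ in the image of $\G(\Q)$ in $\GL(V^\lambda)$. By Proposition~\ref{prop:intersection}, $\Gamma^\lambda$ is the image of $\Gamma$. So it is generated by the $x_{\pm i}(1)$ when $A$ is $2$-spherical.

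If $A$ is indecomposable, a normal subgroup of $\G(\Q)$ acts either trivially or transitively on each of $X_\pm$ \cite[Chapter 6]{AB}. The kernel of the action on $V^\lambda$ is not transitive, since $\G(\Q)$ does not act triangularly. So this kernel lies in $T(\Q)$, and meets $\Gamma$ inside the finite group $T(\Z)$. Thus $\Gamma^\lambda$ is not finitely generated in the setting of Theorem 3.
\end{remark}

\end{document}
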